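\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prob}{Problem}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}

\newcommand{\ID}{{\mathbb D}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the Bohr--Bombieri function beyond the radius $1/\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_p(r)$ be the supremum of $\sum_{k\ge0}|a_k|^pr^k$ over all analytic functions $f(z)=\sum_{k\ge0}a_kz^k$ bounded by $1$ in the unit disk. In 1962 Bombieri showed that $M_1(r)=(3-\sqrt{8(1-r^2)})/r$ for $1/3\le r\le1/\sqrt2$, and the determination of $M_1(r)$ for larger $r$ has been open since then. We obtain the first exact values past this point: the formula remains true up to $r=3/4$. We also show that it fails at $r=4/5$, where a Blaschke product of degree two does better than every automorphism of the disk. For each $p\in(0,2)$, the formula of Kayumov and Ponnusamy for $M_p(r)$ is likewise shown to hold beyond its known range. Finally, we give a lower estimate of power type for the gap in the Bombieri--Bourgain inequality $M_1(r)<1/\sqrt{1-r^2}$, away from a discrete set of radii.
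\end{abstract}

\maketitle

\section{Preliminaries and Main Results}

Throughout, $\B$ is the class of functions $f(z)=\sum_{k=0}^\infty a_kz^k$ that are analytic in the unit disk $\ID$ and satisfy $|f|\le1$ there. For $0<p<2$ and $0\le r<1$ put
$$
M_p^f(r)=\sum_{k=0}^\infty|a_k|^pr^k,\qquad M_p(r)=\sup_{f\in\B}M_p^f(r).
$$
Bohr's theorem \cite{Bohr} says that $M_1(r)=1$ precisely when $r\le1/3$. The function $M_1$ is called the Bohr--Bombieri function. The sums with $p\neq1$ were studied by Djakov and Ramanujan \cite{DR}. None of these sums changes when $f(z)$ is replaced by a \emph{rotation} $e^{is}f(e^{it}z)$.

There are two natural estimates for $M_p(r)$. The automorphism $\varphi_a(z)=(a-z)/(1-az)$, $0\le a<1$, has the powered Bohr sum
$$
\Phi_p(a,r)=a^p+\frac{r(1-a^2)^p}{1-ra^p}.
$$
Together with H\"older's inequality and $\sum|a_k|^2\le1$, this gives
$$
A_p(r):=\max_{a\in[0,1]}\Phi_p(a,r)\ \le\ M_p(r)\ \le\ U_p(r):=\bigl(1-r^{2/(2-p)}\bigr)^{p/2-1}.
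$$
For $p=1$ and $1/3\le r<1$ the maximum is attained at $a=\alpha_r$, where
$$
A_1(r)=\frac{3-\sqrt{8(1-r^2)}}{r},\qquad \alpha_r=\frac1r\Bigl(1-\sqrt{\frac{1-r^2}{2}}\Bigr).
$$
We recall what is known about equality in these estimates.

\begin{Thm}[Bombieri \cite{Bom}; Bombieri and Bourgain \cite{BB}]\label{thmA}
We have $M_1(r)=A_1(r)$ for $1/3\le r\le1/\sqrt2$, and $M_1(r)<U_1(r)$ for $1/\sqrt2<r<1$.
\end{Thm}

\begin{Thm}[Kayumov and Ponnusamy {\cite[Theorem 1]{KP}}]\label{thmB}
Let $0<p<2$. Then $M_p(r)=A_p(r)$ for $0\le r\le2^{p/2-1}$, and $M_p(r)<U_p(r)$ for $2^{p/2-1}<r<1$.
\end{Thm}

Both exact formulas rest on the inequality
\begin{equation}\label{eq:sub}
M_p^f(r)\le\Phi_p(|a_0|,r)\quad\mbox{ for }r\le|a_0|^{2-p},
\end{equation}
which comes from subordination and H\"older's inequality. The method stops at the stated radii. For instance, when $r>1/\sqrt2$ we have $\alpha_r<r$, so that the best automorphism itself lies outside the range of \eqref{eq:sub}. To our knowledge, $M_1(r)$ has not been determined for any $r>1/\sqrt2$. The following problem is discussed in \cite{PPS,BB} and is recorded as open in \cite{Kh1,Kh2}.

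\begin{prob}
Find $M_1(r)$ for $r>1/\sqrt2$.
\end{prob}

Our main result solves this problem for $r\le3/4$. It also places between $3/4$ and $4/5$ the first radius at which the automorphisms cease to be extremal.

\begin{thm}\label{thm1}
We have
$$
M_1(r)=\frac{3-\sqrt{8(1-r^2)}}{r}\quad\mbox{ for }\quad\frac13\le r\le\frac34 .
$$
For $1/\sqrt2<r\le3/4$ the only extremal functions are the rotations of $\varphi_{\alpha_r}$. The formula is false for $r=4/5$.
\end{thm}

The new ingredient is a study of the factorizations of $f$ inside $\B$. If $f$ is a product of two factors, neither of which is close to a unimodular constant, then too much of the sum $\sum|a_k|^2$ is carried by large $k$. Otherwise $f=\varphi_\alpha h$ with $|h(0)|$ close to $1$. In that case the factor $h$ causes a loss of first order in $1-|h(0)|$, which outweighs anything gained from the arguments of the coefficients.

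As an application we obtain new Bohr radii for lacunary series. The case $m\le n$ is due to Kayumov and Ponnusamy \cite{KP2}. Their restriction corresponds exactly to the radius $1/\sqrt2$.

\begin{cor}\label{cor1}
Let $n\ge1$ and $0\le m\le 7n/5$ be integers. The Bohr radius of the class of functions $\sum_{k\ge0}a_{nk+m}z^{nk+m}$ in $\B$ is the unique root in $[3^{-1/n},(3/4)^{1/n}]$ of the equation
$$
3-\sqrt{8(1-r^{2n})}=r^{n-m}.
$$
\end{cor}

Brevig \cite{Br} recently asked for the largest $r$ for which the inequality in \eqref{eq:sub}, with $p=1$, holds when $|a_0|$ is prescribed. We do not find this number, but we show that the restriction in \eqref{eq:sub} is never sharp.

\begin{thm}\label{thm2}
Let $0<p<2$ and $0<c<1$. There is $\eta>0$ such that $M_p^f(r)\le\Phi_p(|a_0|,r)$ whenever $f\in\B$, $\bigl||a_0|-c\bigr|\le\eta$ and $r\le c^{2-p}+\eta$.
\end{thm}

\begin{cor}\label{cor2}
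For every $p\in(0,2)$ there is $R_p>2^{p/2-1}$ such that $M_p(r)=A_p(r)$ for $0\le r\le R_p$.
\end{cor}

Our last result concerns large radii. Bombieri and Bourgain \cite{BB} proved that
$$
U_1(r)-M_1(r)=O\Bigl(\bigl(\log\tfrac1{1-r}\bigr)^{3/2+\eps}\Bigr)\quad\mbox{ as }r\to1^-,
$$
and it was deduced in \cite{KP} that $U_p(r)-M_p(r)\to0$ for $1<p<2$. In the opposite direction, Theorems \ref{thmA} and \ref{thmB} only say that the gap is positive. We make this quantitative.

\begin{thm}\label{thm3}
Let $0<p<2$, $0<r<1$ and $\lambda=r^{1/(2-p)}$. Then
$$
U_p(r)-M_p(r)\ge\frac{\min\{p,2-p\}}{32\pi^2}\,(1-\lambda^2)^{1+p/2}\,\dist\Bigl(\frac{\lambda^2}{1-\lambda^2},\IZ\Bigr)^2 .
$$
In particular,
$$
\limsup_{r\to1^-}\ (1-r)^{-3/2}\Bigl(\frac1{\sqrt{1-r^2}}-M_1(r)\Bigr)>0 .
$$
\end{thm}

All proofs are in Section \ref{sec2}. Section \ref{sec3} describes what remains open.

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} and their corollaries}\label{sec2}

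We write $\widehat F(k)$ for the Taylor coefficients of $F$. Norms and inner products refer to normalized Lebesgue measure on the unit circle. We need four lemmas, the first of which is classical.

\begin{lem}\label{lem1}
Let $u,v\in\B$, $x=|v(0)|^2<1$, $0<\rho\le1$ and $n\ge0$. Then
\begin{equation}\label{eq:LR}
\sum_{k=1}^\infty|\widehat v(k)|^2\rho^k\le\frac{\rho(1-x)^2}{1-\rho x},\qquad
\sum_{k=0}^n|\widehat v(k)|^2\le1-(1-x)x^n .
\end{equation}
Moreover, for every $F$ analytic in $\ID$,
\begin{equation}\label{eq:mult}
\sum_{k=0}^n|\widehat{uF}(k)|^2\le\sum_{k=0}^n|\widehat F(k)|^2 .
\end{equation}
\end{lem}

\begin{proof}
Up to a unimodular constant, $v$ is subordinate to $\varphi_{\sqrt x}$, for which \eqref{eq:LR} holds with equality. So \eqref{eq:LR} follows from the subordination theorems of Littlewood and Rogosinski \cite[Chapter 6]{Du}. For \eqref{eq:mult}, replace $F$ by its Taylor polynomial of degree $n$ and use Parseval's identity.
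\end{proof}

We shall need the case of equality in \eqref{eq:sub}, so we recall its proof from \cite{Bom,KP}. If $a=|a_0|\in(0,1)$ and $0<\rho=r/a^{2-p}\le1$, then
\begin{equation}\label{eq:holder}
\sum_{k=1}^\infty|a_k|^pr^k\le\Bigl(\sum_{k=1}^\infty|a_k|^2\rho^k\Bigr)^{p/2}\Bigl(\sum_{k=1}^\infty a^{2k}\rho^k\Bigr)^{1-p/2}\le\frac{r(1-a^2)^p}{1-ra^p}.
\end{equation}
Equality throughout forces $|a_k|=(1-a^2)a^{k-1}$ for $k\ge1$. Then $f$ is an automorphism, by the Schwarz--Pick lemma.

\begin{lem}\label{lem2}
Let $0<\rho<1$, and put
$$
D(x)=\frac{(1-\rho)(1-x)}{1-\rho x},\qquad E(x)=D(x)\sqrt{\frac{\rho x}{1-\rho x}} .
$$
If $f=uv$ with $u,v\in\B$, $x=|u(0)|^2<1$ and $y=|v(0)|^2<1$, then
$$
\sum_{k=0}^\infty|a_k|^2\rho^k\le(1-D(x))(1-D(y))+2E(x)E(y).
$$
\end{lem}

\begin{proof}
We may assume that $u(0)=s\ge0$. On the circle $|z|^2=\rho$ the Schwarz lemma gives $|u-s|^2\le\rho|1-su|^2$. This can be rewritten as
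$$
|u|^2\le1-D(x)+P,\qquad P=\frac{2s(1-\rho)}{1-\rho x}\,\re(u-s).
$$
On this circle $P$ has mean zero, and by \eqref{eq:LR} the mean of $P^2$ is at most $2E(x)^2$. In the same way $|v|^2\le1-D(y)+Q$, where $Q$ has mean zero and the mean of $Q^2$ is at most $2E(y)^2$. Multiply the two inequalities, integrate, and apply the Cauchy--Schwarz inequality to $PQ$.
\end{proof}

\begin{lem}\label{lem3}
Let $f\in\B$, $n\ge0$ and $\tau_n=\bigl(1-\sum_{k=0}^n|a_k|^2\bigr)^{1/2}$. Then
$$
\sqrt{1-r^2}\,M_1^f(r)\le\cos\bigl(\arcsin\tau_n-\arcsin r^{n+1}\bigr).
$$
\end{lem}

\begin{proof}
Apply the Cauchy--Schwarz inequality separately for $k\le n$ and for $k>n$. The left side is then at most $\sqrt{1-\tau_n^2}\sqrt{1-r^{2n+2}}+\tau_nr^{n+1}$.
\end{proof}

\begin{lem}\label{lem4}
Let $f=\varphi_\alpha h$, where $0<\alpha<1$, $h\in\B$ and $h(0)=1-\eps$ with $0<\eps<1$. Put $x_0=\alpha$ and $x_k=(1-\alpha^2)\alpha^{k-1}$ for $k\ge1$. Then $|a_k|=|x_k-\eps e_k|$ for all $k\geq 0$, where $e_0=\alpha$ and the complex numbers $e_k$ satisfy:
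\begin{enumerate}
\item[(a)] $|e_k|\le2+(1+\alpha)^2\alpha^{k-1}$ for $k\ge1$;
\item[(b)] $\sum_{k=0}^n|e_k|^2\le4n+1$ for $n\ge0$;
\item[(c)] $\sum_{k=1}^\infty x_ke_k=1-\alpha^2$;
\item[(d)] $\sum_{k=0}^\infty r^k\re e_k\ge2\alpha-\frac{1+r}{1-r}\max\{\varphi_\alpha(r),0\}$ for $0\le r<1$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $H=(1-h)/\eps$ is bounded, $\re H\ge0$ and $H(0)=1$. Write
$$
\varphi_\alpha H=e_0-\sum_{k\ge1}e_kz^k .
$$
Since $\varphi_\alpha=x_0-\sum_{k\ge1}x_kz^k$ and $f=\varphi_\alpha-\eps\varphi_\alpha H$, we have $|a_k|=|x_k-\eps e_k|$.

By the Herglotz formula, $H$ is an average of the functions $(1+\zeta z)/(1-\zeta z)$ with $|\zeta|=1$. The $k$th coefficient of the product of such a function with $\varphi_\alpha$ is
$$
\widehat{\varphi_\alpha}(k)+2\sum_{j<k}\widehat{\varphi_\alpha}(j)\zeta^{k-j}
=2\zeta^k\varphi_\alpha(\overline\zeta)+x_k+2\sum_{j>k}x_j\zeta^{k-j},\qquad k\ge1.
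$$
Its modulus is at most $2+x_k(1+\alpha)/(1-\alpha)$, which proves (a). Assertion (b) follows from \eqref{eq:mult} and $|\widehat H(k)|\le2$. Next,
$$
\sum_{k\ge0}x_ke_k=\langle\varphi_\alpha H,\varphi_\alpha\rangle=H(0)=1,
$$
which gives (c). Finally, the sum in (d) equals $2\alpha-\varphi_\alpha(r)\re H(r)$, and $0\le\re H(r)\le(1+r)/(1-r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Theorem \ref{thmA} we may assume that $1/\sqrt2<r\le3/4$. Then $1/\sqrt2\le\alpha_r<r$, and a direct computation gives
\begin{equation}\label{eq:slack}
A_1(r)-\Phi_1(\alpha,r)=\frac{2r(\alpha-\alpha_r)^2}{1-\alpha r},\qquad 0\le\alpha\le1 .
\end{equation}
Let $f\in\B$ satisfy $M_1^f(r)\ge A_1(r)$, and put $a=|a_0|$. We must show that $f$ is a rotation of $\varphi_{\alpha_r}$. By \eqref{eq:sub} and \eqref{eq:slack} we have $a<r$.

In terms of $t=\sqrt{1-r^2}$ we have $tA_1(r)=t(3-\sqrt8\,t)/\sqrt{1-t^2}$. The derivative of this function is $(3-\sqrt8\,t(2-t^2))(1-t^2)^{-3/2}$, which is positive for $t<1/\sqrt2$. Its least value in our range thus occurs for $r=3/4$, and so
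\begin{equation}\label{eq:beta}
\sqrt{1-r^2}\,M_1^f(r)\ge\sqrt7\Bigl(1-\frac{\sqrt{14}}6\Bigr)>0.9958>\cos0.092 .
\end{equation}
Lemma \ref{lem3} now shows that
\begin{equation}\label{eq:angle}
\arcsin\tau_n<\arcsin\bigl((3/4)^{n+1}\bigr)+0.092,\qquad n\ge0 .
\end{equation}
For $n=0$ this says that $\arccos a<0.941$. Hence
$$
0.58<a<r\le3/4 .
$$

\smallskip
\emph{Step 1: a forbidden range for the factors.} Call $v\in\B$ a \emph{factor} of $f$ if $f=uv$ with $u\in\B$. We claim that no factor has $x=|v(0)|^2\in[0.81,\,0.986]$. Indeed, by \eqref{eq:mult}, \eqref{eq:LR} and \eqref{eq:angle},
$$
(1-x)x^n\le\tau_n^2<\bigl((3/4)^{n+1}+0.092\bigr)^2 .
$$
On any subinterval of $[0,1]$ the left side is smallest at an endpoint. For $n=6$ it exceeds $0.053$ on $[0.81,\,0.9]$, while the right side is less than $0.051$. For $n=14$ it exceeds $0.0114$ on $[0.9,\,0.986]$, while the right side is less than $0.0112$. This proves the claim.

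Write $f=Fb_1b_2\cdots$, where $F\in\B$ has no zeros and the $b_j$ are the Blaschke factors corresponding to the zeros $z_j$ of $f$. The powers $F^s$, $0\le s\le1$, are factors, so the claim gives $|F(0)|^2>0.986$.

Suppose that $|z_j|^2>0.986$ for all $j$. Since $0.986^2>0.81$, the claim and induction give $|(Fb_1\cdots b_n)(0)|^2>0.986$ for all $n$. This contradicts $a<3/4$. Thus $f$ has a zero with $|z_j|^2\le0.986$, and by the claim $|z_j|^2<0.81$. After a rotation,
$$
f=\varphi_\alpha h,\qquad 0<\alpha<0.9,\quad h\in\B,\quad h(0)>0 .
$$

\smallskip
\emph{Step 2: the second factor is nearly constant.} Suppose that $h(0)^2\le0.81$. Since $\alpha h(0)=a<3/4$, one of the numbers $\alpha^2$ and $h(0)^2$ is less than $0.75$, and the other is at most $0.81$.

We use Lemma \ref{lem2} with $\rho=0.97$. The function $D$ is decreasing. The function $E$ is increasing on $[0,\,0.81]$, because the logarithmic derivative of $E^2$ is
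$$
\frac1x-\frac2{1-x}+\frac{3\rho}{1-\rho x},
$$
which is positive for $0<x\le3-2/\rho$. Moreover,
$$
D(0.75)>0.0275,\quad D(0.81)>0.0265,\quad E(0.75)<0.045,\quad E(0.81)<0.051 .
$$
Consequently $\sum|a_k|^2\rho^k<0.9514$. By the Cauchy--Schwarz inequality,
$$
(1-r^2)M_1^f(r)^2\le0.9514\,\frac{1-r^2}{1-r^2/\rho}\le0.9514\cdot1.0415<0.991<0.9958^2,
$$
contrary to \eqref{eq:beta}. In view of Step 1, we conclude that $h(0)^2>0.986$. That is,
$$
h(0)=1-\eps,\qquad 0\le\eps<0.0071 .
$$

\smallskip
\emph{Step 3: the second factor is constant.} Suppose that $\eps>0$, and use the notation of Lemma \ref{lem4}. From $\alpha=a/(1-\eps)$ we get $0.58<\alpha<0.756$ and $\alpha-r<0.0054$.

Put $L=\sum_{k\ge0}r^k\re e_k$. If $\alpha\le r$, then $L\ge2\alpha$ by (d). If $\alpha>r$, then $\varphi_\alpha(r)<0.0125$, and (d) gives $L\ge\sqrt2-7\cdot0.0125$. In both cases
$$
L\ge\min\{2\alpha,\,1.32\}.
$$
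For $x>0$ and complex $w$ we have
$$
|x-w|-x+\re w\le\min\Bigl\{\frac{|w|^2}{2x},\,2|w|\Bigr\}.
$$
We apply this with $x=x_k$ and $w=\eps e_k$. For $k=0$ the left side vanishes. For $1\le k\le10$ we use the first bound and (b). For $k\ge11$ we use the second bound and (a), which gives $|e_k|\le2+1.76^2\cdot0.76^{10}<2.2$. With $W=\max_{1\le k\le10}r^k/x_k$, the result is
\begin{align}
M_1^f(r)-\Phi_1(\alpha,r)&\le-\eps L+\frac{41}2\eps^2W+4.4\,\eps\sum_{k\ge11}(3/4)^k\notag\\
&\le\eps\,(0.146\,W+0.744-L).\label{eq:local}
\end{align}
Here
$$
W\le\frac{3}{4(1-\alpha^2)}\max\Bigl\{1,\Bigl(\frac3{4\alpha}\Bigr)^9\Bigr\}.
$$
The right side decreases for $\alpha\le3/4$ and is less than $1.8$ on $[0.75,\,0.756]$. Also, for $0.58\le\alpha\le2/3$, formula \eqref{eq:slack} gives
$$
A_1(r)-\Phi_1(\alpha,r)\ge2.3\,(1/\sqrt2-\alpha)^2 .
$$
Evaluating these bounds at the endpoints of three intervals, we obtain the following table.
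$$
\begin{array}{c|c|c|c|c}
\alpha & W\le & L\ge & \mbox{right side of \eqref{eq:local}}\le & A_1(r)-\Phi_1(\alpha,r)\ge\\ \hline
{[0.58,\,0.62]} & 11.5 & 1.16 & 0.0091 & 0.017\\
{[0.62,\,2/3]} & 6.8 & 1.24 & 0.0036 & 0.0037\\
{[2/3,\,0.756]} & 3.9 & 1.32 & -0.006\,\eps & 0
\end{array}
$$
In each row $M_1^f(r)<A_1(r)$, a contradiction. Hence $\eps=0$ and $f=\varphi_\alpha$, and \eqref{eq:slack} gives $\alpha=\alpha_r$.

\smallskip
\emph{Step 4: the radius $4/5$.} Let $\omega(z)=z(3+4iz)/(4+3iz)$, and consider the Blaschke product
\begin{equation}\label{eq:example}
B(z)=\frac{3+5\omega(z)}{5+3\omega(z)}=\frac{12+(15+9i)z+20iz^2}{20+(9+15i)z+12iz^2}.
\end{equation}
Its coefficients are determined by $a_0=0.6$, $a_1=0.48$, $a_2=-0.216+0.28i$ and
$$
a_k=-(0.45+0.75i)a_{k-1}-0.6\,i\,a_{k-2},\qquad k\ge3 .
$$
The moduli of $a_0,\dots,a_{15}$, rounded down, are
\begin{gather*}
0.600,\ 0.480,\ 0.353,\ 0.397,\ 0.159,\ 0.099,\ 0.180,\ 0.102,\\
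0.067,\ 0.101,\ 0.078,\ 0.060,\ 0.066,\ 0.058,\ 0.049,\ 0.048 .
\end{gather*}
These terms alone give $M_1^B(4/5)>1.629$, whereas $A_1(4/5)=(15-6\sqrt2)/4<1.6287$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The functions in question are $z^mg(z^n)$ with $g\in\B$. Their largest Bohr sum is therefore $r^mM_1(r^n)$. By Theorem \ref{thm1} this equals $r^mA_1(r^n)$ on the stated interval, where it is strictly increasing. It is at most $1$ at the left endpoint, and at least $(3/4)^{7/5}A_1(3/4)>1$ at the right endpoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $r_0=c^{2-p}$. If the theorem is false, there are $f_n\in\B$ and $r_n$ with $|f_n(0)|\to c$, $\limsup r_n\le r_0$ and
\begin{equation}\label{eq:viol}
M_p^{f_n}(r_n)>\Phi_p(|f_n(0)|,r_n).
\end{equation}
By \eqref{eq:sub}, $r_n\to r_0$. We may assume that $f_n$ converges locally uniformly. The limit gives equality in \eqref{eq:holder} for $r=r_0$, so it is a rotation of $\varphi_c$. By Hurwitz's theorem, after rotations we can write $f_n=\varphi_{\alpha_n}h_n$ with $h_n\in\B$, $\alpha_n\to c$ and $h_n(0)=1-\eps_n\to1$. Here $\eps_n>0$ because of \eqref{eq:viol}. We now drop the index $n$ and use the notation of Lemma \ref{lem4}.

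Fix $\gamma$ with $\max\{1,p\}<\gamma<2$. There is a constant $C=C(p,\gamma)$ such that
$$
|1-w|^p\le1-p\re w+C|w|^\gamma\quad\mbox{ for all complex }w .
$$
For $|w|\le1/2$ this follows from Taylor's formula, and for $|w|>1/2$ from $\gamma>\max\{1,p\}$. Put $\Psi(s)=r(1-s^2)^p/(1-rs^p)$. Since $|e_k|\le6$ by (a), we obtain
$$
\sum_{k=1}^\infty|a_k|^pr^k\le\Psi(\alpha)-p\eps\sum_{k=1}^\infty r^kx_k^{p-1}\re e_k+C(6\eps)^\gamma\sum_{k=1}^\infty r^kx_k^{p-\gamma}.
$$
The last series is geometric, with ratio $r\alpha^{p-\gamma}\to c^{2-\gamma}<1$. So the last term is $o(\eps)$.

Let $\kappa=(c/(1-c^2))^{2-p}$. The geometric sequences $(r^kx_k^{p-1})_{k\ge1}$ and $(\kappa x_k)_{k\ge1}$ converge in $\ell^1$ to the same limit. By (a) and (c), the middle series therefore tends to $\kappa(1-c^2)$.

Finally, $\Psi'(s)/\Psi(s)\to-pc/(1-c^2)<0$ as $(s,r)\to(c,r_0)$. Since $|a_0|<\alpha$, it follows that $\Psi(\alpha)\le\Psi(|a_0|)$ for large $n$. Altogether,
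$$
M_p^f(r)\le\Phi_p(|a_0|,r)-\bigl(p\kappa(1-c^2)+o(1)\bigr)\eps ,
$$
which contradicts \eqref{eq:viol}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Suppose that the assertion fails. By Theorem \ref{thmB} there are $r_n\to r_0=2^{p/2-1}$ and $f_n\in\B$ with $M_p^{f_n}(r_n)>A_p(r_n)$. We may assume that $f_n\to f$ locally uniformly. Then
$$
M_p^f(r_0)\ge\Phi_p(1/\sqrt2,r_0)=2^{1-p/2}=U_p(r_0).
$$
Equality in H\"older's inequality gives $|a_k|^2=2^{-k-1}$, so $|f_n(0)|\to1/\sqrt2$. This contradicts Theorem \ref{thm2} with $c=1/\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Put $d=\lambda^2/(1-\lambda^2)$. The proofs in \cite{BB,KP} use the fact that the equality $M_p(r)=U_p(r)$ would make $d$ the degree of a Blaschke product. We give a stable form of this observation.

Let $f\in\B$, $y_k=\sqrt{1-\lambda^2}\,\lambda^k$, $q=\sum|a_k|y_k$ and $\nu=\min\{p,2-p\}$. Since $\sum y_k^2=1$ and $\sum|a_k|^2\le1$, H\"older's inequality gives
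\begin{equation}\label{eq:q}
\frac{M_p^f(r)}{U_p(r)}=\sum_{k=0}^\infty|a_k|^py_k^{2-p}\le q^\nu\le1-\nu(1-q).
\end{equation}
Choose unimodular numbers $\zeta_k$ with $a_k=\zeta_k|a_k|$, and let $g(z)=\sum\zeta_ky_kz^k$. This function is analytic on the closed disk, $\|g\|_2=1$, and $q=\langle f,g\rangle\le\|g\|_1$. With $u(\theta)=|g(e^{i\theta})|$ and $\delta=\|u-1\|_2$, it follows that
\begin{equation}\label{eq:delta}
\delta^2=2(1-\|g\|_1)\le2(1-q).
\end{equation}
Let $G=zg'-dg$. Summing the series, we find that
$$
\langle G,g\rangle=\sum(k-d)y_k^2=0,\qquad\sigma:=\|G\|_2=\frac{\lambda}{1-\lambda^2}.
$$

We claim that $\dist(d,\IZ)\le4\pi\delta\sigma$. This is clear if $\delta\sigma>1/(8\pi)$, so let $\delta\sigma\le1/(8\pi)$. The function $u(\theta)=|e^{-id\theta}g(e^{i\theta})|$ is Lipschitz, with $|u'|\le|G|$ almost everywhere. Since $\|u\|_2=1$, it takes the value $1$ at some point. Integrating the derivative of $(u-1)^2$ along the two arcs that join this point to $\theta$, we get
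$$
(u(\theta)-1)^2\le\int_0^{2\pi}|u(t)-1|\,|G(e^{it})|\,dt\le2\pi\delta\sigma\le\frac14 .
$$
Thus $|g|\ge1/2$ on the circle, and there $|1/g-\overline g|\le3|u-1|$. If $N$ is the winding number of $g$, then
$$
|N-d|=\Bigl|\frac1{2\pi}\int_0^{2\pi}\frac Gg\,d\theta\Bigr|=\Bigl|\frac1{2\pi}\int_0^{2\pi}G\Bigl(\frac1g-\overline g\Bigr)d\theta\Bigr|\le3\delta\sigma .
$$
This proves the claim. Together with \eqref{eq:delta} it yields
$$
1-q\ge\frac{(1-\lambda^2)^2\dist(d,\IZ)^2}{32\pi^2}.
$$
The first assertion now follows from \eqref{eq:q} and $U_p(r)=(1-\lambda^2)^{p/2-1}$. For the second, take $p=1$ and let $d$ run through the half-integers.
\end{proof}

\section{Concluding remarks}\label{sec3}

Problem 1 remains open for $r>3/4$. Let $r^*$ be the largest number such that $M_1=A_1$ on $[1/3,r^*]$. Theorem \ref{thm1} gives
$$
3/4\le r^*<4/5 .
$$
Rough computations with Blaschke products of degree two suggest that $r^*$ is near $0.79$, but we have no proof of this. The precise value matters for the Bohr radius of the class $z^2\B$, which is also unknown (see \cite{Kh1}). That radius is the solution of $r^2M_1(r)=1$, and the bounds $A_1\le M_1\le U_1$ place it between $0.786$ and $0.790$.

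Theorem \ref{thm3} gives no information when $\lambda^2/(1-\lambda^2)$ is an integer, and we do not claim that its exponent is sharp.

The function \eqref{eq:example} also limits the harmonic analogue of Theorem \ref{thmA}. Consider $h+\overline g$, where $h=\sum_{k\ge0} a_kz^k\in\B$, $g=\sum_{k\ge1}b_kz^k$ and $|g'|\le|h'|$. For $h=B$, $g=B-B(0)$ and $r=4/5$ we have
$$
|a_0|+\sum_{k=1}^\infty(|a_k|+|b_k|)r^k>2.65>2.58>\max_{a\in[0,1]}\Bigl\{a+\frac{2r(1-a^2)}{1-ra}\Bigr\}.
$$
So the range $r\le\sqrt{2/3}$ stated for $p=1$ in Theorem 2 of the 2018 arXiv version of \cite{KP} has to be reduced. That theorem is not used here.

\end{document}
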